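\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pow}{[[t]]}

\begin{document}

\begin{center}\LARGE Witt vectors and finite group extensions\\ of a given shift of finite type\end{center}
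\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An extension of a shift of finite type by a finite group $G$ determines a strong shift equivalence class of matrices over $\Z G$. We find all classes that occur for the mixing extensions of a prescribed mixing shift. Apart from the evident conditions on the augmentation and on spectral radii, the only constraint is that the characteristic element in the non-commutative Witt vectors $W(\Z G)$ has non-negative coordinates.

This answers realization problems of Boyle and Schmieding. It also extends a theorem of Kim and Roush on inert extensions from groups of prime order to all finite groups.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In this paper we solve the following inverse problem. Fix a finite group $G$ and a mixing shift of finite type $(X,S)$. A continuous function $\tau\colon X\to G$ defines a \emph{$G$-extension} $(x,g)\mapsto (Sx,g\tau(x))$ of $X$. Which values do the algebraic invariants of this extension take as $\tau$ varies? The invariants come from Parry's description of extensions by matrices, see \cite{BSu,BS17}.

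\begin{itemize}
\item A square matrix $C$ over $\Z_+G$ is the adjacency matrix of a graph with edges labelled by $G$. It presents an extension of the edge shift of $\eps(C)$, where $\eps\colon \Z G\to\Z$ is the augmentation. Every extension arises in this way. The mixing ones are presented by the \emph{$G$-primitive} matrices, those with a power in which every entry involves every element of $G$.
\item Two matrices present isomorphic extensions precisely if they are \emph{strong shift equivalent} (SSE) over $\Z_+G$, that is, joined by a chain of moves $UV\leftrightarrow VU$. An extension therefore has a well-defined SSE class over the ring $\Z G$. For a mixing extension this class determines the periodic data, the dimension module and the eventual conjugacy class.
\end{itemize}

The positivity constraint on this class is expressed by Witt vectors. Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP} attach to a square matrix $A$ over any ring $R$ a characteristic element $\chi_A\in W(R)$, which replaces $\det(I-tA)$ when $R$ is not commutative. For $R=\Z G$ there is a unique expansion
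\begin{equation}\label{expansion}
\chi_A=\sum_{k\geq 1}\sum_{c} o_A(k,c)\,[1-g_ct^k],\qquad o_A(k,c)\in\Z,
\end{equation}
where $c$ runs over the conjugacy classes of $G$ and $g_c\in c$. The coefficients are computed from the traces of the powers of $A$ by M\"obius inversion, see Definition \ref{def:ghost}. If $A$ presents an extension, then $o_A(k,c)$ is the number of periodic orbits of the base with length $k$ and holonomy in $c$.

\begin{thma}
Let $X$ be the edge shift of a primitive integer matrix $B$ with Perron eigenvalue $\lambda$. A square matrix $A$ over $\Z G$ is SSE over $\Z G$ to a matrix presenting a mixing $G$-extension of $X$ if and only if the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{cond1} The matrix $\eps(A)$ is SSE over $\Z$ to $B$.
\item\label{cond2} For every non-trivial irreducible complex representation $\pi$ of $G$, the spectral radius of $\pi(A)$ is less than $\lambda$.
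\item\label{cond3} $o_A(k,c)\geq 0$ for all $k$ and $c$.
\end{enumerate}
\end{thma}

The base is prescribed here up to topological conjugacy, although condition \ref{cond1} sees only its class over $\Z$. The theorem has no content for the trivial group. For other groups even the possible periodic data depend on more than the zeta function of $X$ (Example \ref{ex:base}). Allowing the base to vary gives a purely spectral criterion.

\begin{thmb}
A square matrix $A$ over $\Z G$ is SSE over $\Z G$ to a $G$-primitive matrix if and only if $\eps(A)$ has a simple eigenvalue $\lambda>0$ exceeding the moduli of its other eigenvalues, and conditions \ref{cond2} and \ref{cond3} hold.
\end{thmb}

Boyle and Schmieding posed five realization problems for mixing extensions \cite[Realization Problems 6.1]{BS17}. Theorems A and B answer (1), (4) and (5) in the affirmative, and give the characterization of zeta functions requested in (2). They also reduce the characterization of conjugate trace series in (3) to the same question without positivity. The statements are collected in Corollary \ref{cor:problems}. We do not treat the part of (3) on traces that are not taken up to conjugacy.

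An extension is \emph{inert} if $G$ acts trivially on its dimension group. For these the answer can be read off from the zeta function of the base. Write $r_d(g)$ for the number of $h\in G$ with $h^d=g$, and $\mu$ for the M\"obius function.

\begin{thmc}
The edge shift of a primitive integer matrix $B$ has an inert $G$-extension if and only if $\det(I-tB)\equiv 1 \pmod{|G|}$ and
\begin{equation}\label{inertineq}
\sum_{d\mid k}\mu(d)\,r_d(g)\Tr(B^{k/d})\geq 0\qquad\text{for all $k\geq1$ and $g\in G$.}
\end{equation}
\end{thmc}

Let us describe the proof of Theorem A. The idea we take from \cite{DKNP} is that $W(R)$ is a $t$-adic completion of the reduced $K_1$ of $R\pow$, and that its relations are detected by ghost components, one degree at a time. A matrix of power series whose ghost components vanish up to a given order can thus be made congruent to the identity by elementary matrices. In \S\ref{sec:bounds} we prove a version of this in which the remaining coefficients obey an exponential bound and the augmentation does not change.

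In \S\ref{sec:presentations} we factor a presentation of $X$ into three parts: a subshift of large entropy, one factor for each remaining short orbit, and a remainder whose coefficients are all large. Condition \ref{cond3} lets us label the short orbits so that the ghost components agree with those of $A$ up to high order. The result of \S\ref{sec:bounds} then turns the discrepancy into a small perturbation of the remainder, which preserves positivity and is invisible in the base.

\subsection*{Relation to other work}

For the trivial group, Kim, Ormes and Roush \cite{KOR} characterized the polynomials $\det(I-tB)$. We use their theorem to find a base in Theorem B, and nowhere else. The case $G=1$ of Theorem B is the integer case of the Generalized Spectral Conjecture of Boyle and Handelman \cite{BH91,BH93}. It enters as an auxiliary step (Proposition \ref{prop:base}).

For non-trivial groups, the closest results known to us are the following. Kim and Roush \cite{KR} proved Theorem C for groups of prime order, and Epperlein \cite{Ep} studied eventual conjugacy of inert extensions for general $G$. Boyle and Schmieding \cite{BS17} realized certain infinite families of classes over a fixed base in order to answer a question of Parry. They also related periodic data to Sheiham's non-commutative characteristic polynomial. The analogue of their problem (1) over dense subrings of $\R$ is solved in \cite{BS16}.

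Several of our tools have precedents. A degreewise clearing algorithm with norm estimates, over dense subrings of $\R$, appears in \cite[\S3]{BS16}. The passage from a factorization $(1-r)\prod(1-q_i)$ to a non-negative polynomial matrix is due to \cite{KOR}, and Lemma \ref{lem:division} is a matrix version of it. Removing loops one at a time is a form of Lazard elimination, used for Markov shifts in \cite{BBG}.

\tableofcontents

\section{Witt vectors over group rings}\label{sec:witt}

In this section we study the extent to which a matrix of power series over $\Z G$ can be simplified by elementary operations. We first do this formally and then with estimates.

\subsection{Preliminaries: Ghost components}

We put $R=\Z G$ and $u=|G|^{-1}\sum_{g\in G}g$. The element $u$ is a central idempotent of $\R G$, and $ux=u\,\eps(x)$ for all $x$. The group $\bar R=R/[R,R]$ is free abelian on the conjugacy classes of $G$. It carries the additive operators $\psi^d[g]=[g^d]$, and central elements of $\R G$ act on $\bar R\otimes\R$ by multiplication. We write $\tr\colon M_n(R)\to\bar R$ for the class of the sum of the diagonal entries, $\Tr$ for the trace of a complex matrix, and $\e_{ij}$ for the matrix units.

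For a power series $Y$ we denote by $Y[k]$ the coefficient of $t^k$, and by $Y^{<k}$ and $Y^{\geq k}$ the two parts obtained by cutting at degree $k$. Inequalities are meant coefficientwise, for all entries, degrees and group elements.

Let $\mathcal S_n$ be the group $I+tM_n(R)\pow$, and let $\El_n(R[t])$ be the group generated by the elementary matrices. Square matrices over $R[t]$ are \emph{equivalent}, written $M\sim M'$, if $E(M\oplus I)F=M'\oplus I$ for some identity blocks and some $E,F\in\El_n(R[t])$.

\begin{defn}\label{def:ghost}
The \emph{ghost series} and the \emph{orbit counts} of $U\in\mathcal S_n$ are
\[
\gh(U)=-t\frac{d}{dt}\tr\log U,\qquad
o_U(k)=\sum_c o_U(k,c)\,c=\frac1k\sum_{d\mid k}\mu(d)\,\psi^d\big(\gh(U)[k/d]\big).
\]
For a constant matrix $A$ we abbreviate $o_{I-tA}$ to $o_A$. In this case $\gh(I-tA)[k]=\tr(A^k)$.
\end{defn}

The series $\gh(U)$ is the image under the ghost map of the determinant of $U$ in $W(R)$, and it determines that element because $\bar R$ is torsion free \cite[\S1.2, \S\S2.1--2.2]{DKNP}. We compute with ghost series throughout, and use the same definitions for real coefficients.

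\begin{lemma}\label{lem:ghost}\leavevmode
\begin{enumerate}
\item Both $\gh$ and $o$ turn products and block sums into sums. They vanish on $\mathcal S_n\cap\El_n(R[t])$ and agree on equivalent matrices.
\item We have $\gh(U)[k]=\sum_{d\mid k}d\,\psi^{k/d}o_U(d)$ and $\sum_c o_U(k,c)=o_{\eps(U)}(k)$.
\item The only non-zero orbit count of $1-gt^d$ is $o(d)=[g]$.
\item If $C$ is a matrix over $\Z_+G$, then $o_C(k,c)$ is the number of periodic orbits of the edge shift of $\eps(C)$ with length $k$ and holonomy in $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a complex representation $\pi$ of $G$ we have
\[
\Tr\pi(\gh U)=-t\frac{d}{dt}\log\det\pi(U).
\]
Characters separate the points of $\bar R\otimes\R$, so (1) follows from the properties of the usual determinant. Part (2) is M\"obius inversion together with $\eps\psi^d=\eps$. Part (3) follows from (2), since $\gh(1-gt^d)=\sum_{j\geq1} d\,[g^j]t^{dj}$. For (4), observe that an orbit of length $d\mid k$ and holonomy $g$ contributes $d\,[g^{k/d}]$ to $\tr(C^k)$.
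\end{proof}

\subsection{Clearing coefficients}

For the rest of this section let $n\geq2$, and let $p$ be one of the idempotents $1$ and $1-u$. We put $J=R\cap p\,\R G$. Thus $J$ is either $R$ or the augmentation ideal.

\begin{lemma}\label{lem:span}
The abelian group $\{Y\in M_n(J)\mid \tr Y=0\}$ has finitely many generators $N_\alpha$ such that $N_\alpha^2=0$ and $I+xN_\alpha\in\El_n(R[t])$ for all $x\in\Z[t]$.
\end{lemma}
\begin{proof}
Let $a$ run through a basis of $J$, let $h\in G\cup\{0\}$ and let $i\neq j$. We take the matrices
\[
(I+h\e_{ji})\,a\e_{ij}\,(I-h\e_{ji})=a\e_{ij}-hah\,\e_{ji}+ha\,\e_{jj}-ah\,\e_{ii}.
\]
They have the two stated properties. Their span contains all off-diagonal matrices over $J$, hence all $a(\e_{jj}-\e_{ii})$, hence all $(ha-ah)\e_{11}$. The elements $ha-ah$ span $[R,R]$ because $R=\Z+J$. Any $Y\in M_n(J)$ of trace zero is a sum of matrices of these three kinds.
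\end{proof}

We denote by $\mathcal E_k$ the group generated by the matrices $I+xN_\alpha$ with $x\in t^k\Z[t]$. For $p=1-u$, every $E\in\mathcal E_k$ satisfies $\eps(E)=I$. The next lemma is the matrix form of the argument that identifies the kernel of the ghost map in \cite[\S1.2]{DKNP}.

\begin{lemma}\label{lem:formal}
Let $U\in\mathcal S_n$ be such that $(1-p)(U-I)$ and $\gh(U)$ vanish modulo $t^N$. Then $EU\equiv I \bmod t^N$ for some $E\in\mathcal E_1$.
\end{lemma}
\begin{proof}
The hypotheses are preserved by left multiplication with $\mathcal E_1$. Suppose that $U=I+Yt^k+\cdots$ with $k<N$. Then $Y\in M_n(J)$ and $-k\tr Y=\gh(U)[k]=0$. Hence $Y=\sum y_\alpha N_\alpha$ with $y_\alpha\in\Z$, and $\prod(I-y_\alpha t^kN_\alpha)\,U\equiv I\bmod t^{k+1}$. We conclude by induction on $k$.
\end{proof}

\begin{cor}\label{cor:integral}
The orbit counts of every $U\in\mathcal S_m$, $m\geq1$, are integers.
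\end{cor}
\begin{proof}
Assume that $o_U(d)\in\bar R$ for $d<k$. After adding blocks $(1-gt^d)^{\pm1}$ with $d<k$, which do not affect $o_U(k)$, we may assume that these counts vanish and that $m\geq 2$. By Lemma \ref{lem:formal} with $p=1$ we may then assume $U=I+Yt^k+\cdots$. Now $o_U(k)=-\tr Y\in\bar R$.
\end{proof}

Together with Lemma \ref{lem:ghost} this gives the expansion \eqref{expansion}.

\subsection{Clearing coefficients with bounds}\label{sec:bounds}

We give $\R G$ and $\bar R\otimes\R$ the $\ell^1$-norm $|\cdot|$, and matrices the maximal row sum norm. Fix $0<\rho<1$ and put
\[
\|Y\|=\sum_k|Y[k]|\,\rho^k .
\]
The matrix series of finite norm form a Banach algebra.

\begin{defn}
For $U\in\mathcal S_n$ let $U_p=pU+(1-p)I$. We call $U$ \emph{regular} if $\|U_p\|$ and $\|U_p^{-1}\|$ are finite.
\end{defn}

The assignment $U\mapsto U_p$ is multiplicative and fixes $\mathcal E_1$, and $\gh(U_p)=p\gh(U)$. The regular elements form a group containing $\mathcal E_1$. A polynomial matrix $M\in\mathcal S_n$ is regular if $\det\pi(M)$ has no zero in $|t|\leq\rho$ for each irreducible $\pi$ with $\pi(p)=1$. Indeed, $M_p^{-1}$ is then holomorphic on a larger disc.

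The essential feature of the following statement is that $\delta$ and $N_0$ do not depend on the norms of $U_p$ and $U_p^{-1}$.

\begin{prop}\label{prop:approx}
Given $G$, $n$, $p$, $\rho$ and $\eta>0$, there are $\delta>0$ and $N_0$ with the following property. Let $N\geq N_0$ and let $U\in\mathcal S_n$ be regular. Suppose that $(1-p)(U-I)$ and $\gh(U)$ vanish modulo $t^N$, and that $\|p\gh(U)\|\leq\delta$. Then there is an $E\in\mathcal E_1$ with
\[
EU\equiv I\bmod t^N\qquad\text{and}\qquad \|p(EU-I)\|\leq\eta .
\]
\end{prop}
\begin{proof}
We may decrease $\eta$, and we take it small compared with the implied constants below, which depend only on $G$, $n$ and $p$. Put $\delta=\eta^2$ and choose $N_0\geq1$ with $\rho^{N_0}/(1-\rho)\leq\eta^2$. By Lemma \ref{lem:formal} we may assume $U\equiv I\bmod t^N$.

Let $\mathcal Z$ be the set of $Z\in I+t^NM_n(p\,\R G)\pow$ with $\|Z\|<\infty$ and $\|\gh Z\|\leq\delta$. It is stable under left multiplication by $\mathcal E_N$. We first prove a local statement:
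\begin{equation}\label{local}
\text{if $Z\in\mathcal Z$ and $\|Z-I\|\leq3\eta$, then $\|FZ-I\|\leq\eta$ for some $F\in\mathcal E_N$.}
\end{equation}
The series $Y=\log Z$ satisfies $\|Y-(Z-I)\|=O(\eta^2)$ and $\|\tr Y\|\leq\|\gh Z\|\leq\eta^2$. By Lemma \ref{lem:span}, the $N_\alpha$ span the kernel of $\tr$ on the finite-dimensional space $M_n(p\,\R G)$. Applying one linear splitting to all coefficients of $Y$, we find $x_\alpha\in t^N\R\pow$ with
\[
\|x_\alpha\|=O(\eta),\qquad \Big\|Y-\sum x_\alpha N_\alpha\Big\|=O(\eta^2).
\]
Rounding the coefficients of $x_\alpha$ to integers changes it by at most $\rho^N/(1-\rho)$ in norm. After truncating in a high degree we obtain $y_\alpha\in t^N\Z[t]$ with $\|x_\alpha-y_\alpha\|\leq2\eta^2$. The product $F=\prod(I-y_\alpha N_\alpha)$ satisfies $\|F-(I-Y)\|=O(\eta^2)$. Hence $\|FZ-I\|=O(\eta^2)$, which proves \eqref{local}.

Now consider $Z_s=U_p(st)$ for $0\leq s\leq1$. This is a norm continuous path in $\mathcal Z$ from $I$ to $U_p$, and $\|Z_s^{-1}\|\leq\|U_p^{-1}\|$. Choose $0=s_0<\dots<s_m=1$ with $\|Z_{s_j}^{-1}Z_{s_{j+1}}-I\|\leq\eta$. Suppose that $E_j\in\mathcal E_N$ satisfies $\|E_jZ_{s_j}-I\|\leq\eta$, starting with $E_0=I$. Then
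\[
\|E_jZ_{s_{j+1}}-I\|\leq(1+\eta)^2-1\leq3\eta,
\]
and \eqref{local} provides $E_{j+1}=FE_j$. The matrix $E=E_m$ is as required.
\end{proof}

\section{Polynomial presentations}\label{sec:presentations}

In this section we show how to turn a factorization of power series into a non-negative polynomial matrix, while keeping track of the conjugacy class of the base. We then construct the presentations to which this will be applied.

\subsection{Preliminaries: Equivalence and conjugacy}

Let $P$ be an $n\times n$ matrix over $tR[t]$. We form a graph from the vertices $1,\dots,n$ by adding, for each non-zero coefficient $P_{ij}[k]$, a path of length $k$ from $i$ to $j$. Its first edge has weight $P_{ij}[k]$ and the others have weight $1$. Let $P^\sharp$ be the adjacency matrix. Eliminating the interior vertices of the paths shows that
\[
I-P\sim I-tP^\sharp .
\]
If $P\geq0$, then $P^\sharp\geq0$ and $\eps(P^\sharp)=\eps(P)^\sharp$. A matrix $P$ over $t\Z_+[t]$ \emph{presents} $X$ if the edge shift of $P^\sharp$ is conjugate to $X$.

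Let $P$ be a matrix over $\Z_+[t]$. A \emph{monomial of $P$} is a matrix $e=t^k\e_{ij}\leq P$. If $i\neq j$ we can \emph{push $e$ forward} or \emph{backward}, replacing $P$ by
\[
P-e+eP\qquad\text{or}\qquad P-e+Pe .
\]
This multiplies $I-P$ by $I+e$ on the left or on the right. A forward push changes only row $i$, and a backward push only column $j$. We use two known results.

\begin{theorem}[{\cite{BS19}}]\label{thm:sse}
Square matrices $A$ and $A'$ over a ring are SSE over that ring if and only if $I-tA\sim I-tA'$.
\end{theorem}

\begin{theorem}[{\cite{BW}, see also \cite[\S3]{BS17}}]\label{thm:positive}
Suppose that two matrices over $t\Z_+[t]$ are joined by a chain of pushes, inverse pushes and moves $P\leftrightarrow P\oplus0$, through matrices over $\Z_+[t]$ with nilpotent constant term. Then they present the same shift.
\end{theorem}

\subsection{Division}

Let $T_0,Q_1,\dots,Q_m$ be $n\times n$ matrices over $tR[t]$. We define the \emph{quotients} $T_j\in tM_n(R)\pow$ by
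\begin{equation}\label{quotients}
T_j=(T_{j-1}-Q_j)(I-Q_j)^{-1},\qquad\text{that is,}\qquad I-T_{j-1}=(I-T_j)(I-Q_j).
\end{equation}
Let $K$ be larger than $m$ and than the degrees of $T_0,Q_1,\dots,Q_m$. We put $X_j=(T_j^{<K}Q_j)^{\geq K}$ and form the following matrix over $tR[t]$:
\begin{equation}\label{bigmatrix}
D=\begin{pmatrix}
Q_1&tI&&&\\
&Q_2&tI&&\\
&&\ddots&\ddots&\\
&&&Q_m&tI\\
t^{-m}X_1&t^{1-m}X_2&\cdots&t^{-1}X_m&T_m^{<K}
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:division}\leavevmode
\begin{enumerate}
\item We have $I-D\sim I-T_0$.
\item Suppose that all $Q_j\geq0$, that $T_m\geq0$, and that $T_j[k]\geq0$ for all $j$ and all large $k$. Then $D\geq0$ for all large $K$.
\item Suppose that the matrices have integer coefficients and that $0\leq Q_j\leq T_{j-1}$ for all $j$. Then $D\geq0$, and $D$ and $T_0$ present the same shift.
\end{enumerate}
\end{lemma}
\begin{proof}
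Let $D_j$ be the matrix \eqref{bigmatrix} formed from $Q_1,\dots,Q_j$, so that $D_0=T_0$ and $D_m=D$. Put $Y_j=T_{j-1}^{<K}-Q_j$. Comparing the parts of degree $<K$ and $\geq K$ gives
\[
T_j^{<K}(I-Q_j)=Y_j-X_j .
\]
We apply three block operations to $I-D_j$. First subtract $t^{-1}T_j^{<K}$ times row $j$ from the last row, whose final two entries become $-t^{-1}Y_j$ and $I$. Next add $t$ times the last row to row $j$, which becomes the last row of $I-D_{j-1}$ followed by $0$. The last column is now $(0,\dots,0,I)^T$, and we use it to clear the last row. The result is $(I-D_{j-1})\oplus I$. This proves (1).

Part (2) holds because $X_j$ involves only the coefficients $T_j[k]$ with $K-\deg Q_j\leq k<K$.

In the situation of (3), all $T_j$, $X_j$ and $Y_j$ are non-negative. The second and third operations above are sequences of pushes. To treat the first, replace the final two entries in the last row of $D_j$ by
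\[
t^{-1}(Y_j+T_j^{<k}Q_j)^{\geq k}\qquad\text{and}\qquad T_j^{<k},\qquad 1\leq k\leq K .
\]
For $k=K$ this is $D_j$, and for $k=1$ it is the result of the first operation. For $k<K$, equation \eqref{quotients} shows that the first of the two entries has the term $t^{k-1}T_j[k]$ in degree $k-1$. Pushing these monomials forward takes us from $k$ to $k+1$. Constant terms occur only in one off-diagonal block, so Theorem \ref{thm:positive} applies.
\end{proof}

\begin{rem}\label{rem:remove}
We will mostly divide by monomials. Let $T\geq0$ be a matrix over $t\Z\pow$ and let $e=t^k\e_{ij}\leq T$, where $i=j$ is allowed. We say that $T'=(T-e)(I-e)^{-1}$ arises by \emph{removing} $e$. We have $T'\geq T-e$, with equality in degrees $\leq k$ and outside column $j$. Working in order of increasing degree, we can therefore remove all monomials of degree less than $N$ in finitely many steps, either from one column or from the whole matrix. Note that $\det(I-e)$ is $1-t^k$ if $i=j$, and is $1$ otherwise.
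\end{rem}

\subsection{Presentations with many loops}

Let $X$ be the edge shift of a primitive matrix $B$ with Perron eigenvalue $\lambda>1$. Fix $1<\nu_0<\lambda$ and, for $L\geq2$, put
\begin{equation}\label{defq}
q=a(t^L+t^{L+1}),\qquad a=|G|\,\lceil\nu_0^{L+1}\rceil .
\end{equation}
Let $\nu>0$ be defined by $q(1/\nu)=1$. Then $\nu\geq\nu_0$, and $\nu\to\nu_0$ as $L\to\infty$. Since $L$ and $L+1$ are coprime, $1/\nu$ is the only zero of $1-q$ of least modulus, and it is simple.

\begin{defn}
A matrix $P$ over $t\Z_+[t]$ is \emph{centred} if $P_{11}\geq q$ and $P_{11}\neq q$, and if no entry of its first row or first column is zero.
\end{defn}

\begin{prop}\label{prop:centred}
For all large $L$ the shift $X$ has a centred presentation. Given one such presentation $P$ of size $n$, and $k\geq0$, there is another one $P'$ of size $n+k$ with
\[
I-P'=E\big((I-P)\oplus I_k\big)F,\qquad E,F\in\El_{n+k}(\Z[t]).
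\]
\end{prop}
\begin{proof}
Let $Z$ be obtained from $B$ by deleting the first row and column. Its spectral radius is less than $\lambda$. Remove from the first column of $tB$ all monomials of degree less than $L$, and then the off-diagonal ones of degree $L$. The resulting matrix $T$ agrees with $tB$ in the other columns, so
\[
\det(I-T)\equiv(1-T_{11})\det(I-tZ)\mod t^{L+2}.
\]
Moreover $\det(I-tB)$ is the product of $\det(I-T)$ with factors $1-t^d$, $d<L$. Since $T_{11}\equiv0\bmod t^L$, comparing orbit counts gives
\[
T_{11}[k]=o_B(k)-o_Z(k)\qquad\text{for $k=L,L+1$.}
\]
The right hand side is asymptotic to $\lambda^k/k$, so it exceeds $a$ when $L$ is large. Lemma \ref{lem:division}(3) with $K>L+1$ now gives a presentation of $X$ with the diagonal entry $T_{11}^{<K}$. We renumber so that this is the entry $(1,1)$.

As $X$ is irreducible, deleting the vertices outside the strongly connected component of $1$ does not change the shift. We do so. For each vertex $i\neq1$, in order of increasing distance to $1$, we then push forward the first monomial of a shortest path from $i$ to $1$. This makes all entries of the first column non-zero and leaves the first row unchanged. We delete the vertices outside the component of $1$ again, and apply the symmetric procedure with backward pushes. This makes all entries of the first row non-zero and leaves the first column unchanged. The result is centred.

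For the last claim it suffices to treat $k=1$. Write $P_{11}=r+\ell$ with $r\geq q$ and $\ell$ a power of $t$, and consider
\[
P=\begin{pmatrix}r+\ell&x\\y&H\end{pmatrix},\qquad
P_1=\begin{pmatrix}r&x&\ell\\y&H&0\\1&0&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}r&x&\ell\\y&H&0\\r&x&\ell\end{pmatrix}.
\]
Pushing the constant monomial of $P_1$ backward, and then $\ell$ in the last column forward, gives $P\oplus0$. Pushing the constant monomial forward gives $P_2$. Finally push backward a monomial $t^L$ in the lower left entry of $P_2$. The first column becomes $(r+\ell t^L,\ y,\ r-t^L+\ell t^L)^T$, and we obtain a centred presentation $P'$.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $P$ be centred. Let $Q\leq P$ be a matrix supported in the first row, such that $Q_{11}=q$ and the other entries of that row are powers of $t$. Then the coefficients of $(I-Q)^{-1}$ are $O(\nu^k)$. There is a $\gamma>0$ such that, for all large $k$, every entry of the coefficient of $t^k$ in $(P-Q)(I-Q)^{-1}$ is at least $\gamma\nu^k$.
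\end{lemma}
\begin{proof}
Since $Q^2=qQ$, we have $(I-Q)^{-1}=I+Q/(1-q)$. Its first row is $(1,Q_{12},\dots,Q_{1n})/(1-q)$. The coefficients of $1/(1-q)$ are asymptotic to a positive multiple of $\nu^k$. Both claims follow, because $P-Q\geq0$ has no zero entry in its first column.
\end{proof}

\section{Realization of extensions}

We now prove the three theorems of the introduction, beginning with the case of a prescribed base.

\subsection{Extensions of a given shift}

\begin{proof}[Proof of Theorem A]
All three conditions are invariant under SSE over $\Z G$. They hold for a $G$-primitive matrix $C$ presenting an extension of $X$. Indeed \ref{cond1} follows from Williams' theorem \cite[Chapter 7]{LM}, and \ref{cond3} is Lemma \ref{lem:ghost}(4). Condition \ref{cond2} is the Perron--Frobenius theorem for the image $\widetilde C$ of $C$ in the regular representation, which is a primitive matrix.

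Conversely, let $A$ satisfy the conditions. If $\lambda=1$, then $1$ is the only non-zero eigenvalue of $\widetilde A$, because the product of the non-zero eigenvalues is an integer and the others have modulus less than $1$. Thus $\Tr\widetilde A=1$. This trace is divisible by $|G|$, so $G$ is trivial and there is nothing to prove. From now on $\lambda>1$ and $p=1-u$. Choose real numbers
\[
\sqrt\lambda<\theta<1/\rho<\nu_0<\nu_1<\lambda
\]
such that $\theta$ exceeds the spectral radii in \ref{cond2}. Then $|p\tr(A^k)|=O(\theta^k)$, and Definition \ref{def:ghost} gives
\begin{equation}\label{equidistribution}
k\,o_A(k,c)=\frac{|c|}{|G|}\Tr(B^k)+O(\theta^k).
\end{equation}

\emph{The subshift of large entropy.} Let $q$ be as in \eqref{defq}. The polynomial $uq$ has coefficients in $\Z_+G$, so the orbit counts of $1-uq$ are non-negative. They vanish for $k<L$. For $k\geq L$ they satisfy
\[
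k\,o_{1-uq}(k,c)\leq\gh(1-q)[k]\leq(L+1)\nu^k,
\]
since the middle term is the $k$-th power sum of the $L+1$ reciprocal roots of $1-q$. We fix $L$ so large that Proposition \ref{prop:centred} applies, that $\nu\leq\nu_1$, and that $(k+1)\nu_1^k\leq k\,o_A(k,c)$ for all $k\geq L$ and all $c$. This is possible by \eqref{equidistribution}. Using \ref{cond3} for $k<L$, we obtain
\begin{equation}\label{room}
o_A(k,c)-o_{1-uq}(k,c)\geq0\qquad\text{for all $k$ and $c$.}
\end{equation}

By \ref{cond1}, Theorem \ref{thm:sse} and Proposition \ref{prop:centred}, there is a centred presentation $P$ of $X$, of some size $n\geq2$, with
\[
I-P=E'\big((I-t\eps(A))\oplus I\big)F',\qquad E',F'\in\El_n(\Z[t]).
\]
We put $M=E'((I-tA)\oplus I)F'$. Then $M\in\mathcal S_n$, $M\sim I-tA$ and $\eps(M)=I-P$. Let $Q_1$ be a matrix $Q$ as in Lemma \ref{lem:margin}, and let $T_1=(P-Q_1)(I-Q_1)^{-1}$. Let $\widehat Q_1$ be obtained from $Q_1$ by replacing the entry $q$ by $uq$. Then $I-\widehat Q_1$ has the ghost series of $1-uq$, which is annihilated by $p$.

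\emph{The short orbits.} All choices so far are now fixed. Let $N$ be a large integer, to be specified below. Remove all monomials of degree less than $N$ from $T_1$ as in Remark \ref{rem:remove}. Call them $Q_2,\dots,Q_m$, and call the successive quotients $T_2,\dots,T_m$. Then
\[
I-P=(I-T_m)(I-Q_m)\cdots(I-Q_1),\qquad T_m\equiv0\bmod t^N .
\]
Removing monomials of degree less than $N$ does not decrease the coefficients in higher degrees. By Lemma \ref{lem:margin} we therefore have, for $N$ large,
\begin{equation}\label{margin}
\text{every entry of $T_j[k]$ is at least $\gamma\nu^k$, for $1\leq j\leq m$ and $k\geq N$,}
\end{equation}
where $\gamma$ does not depend on $N$.

Comparing orbit counts shows that, for $k<N$, the number of diagonal monomials of degree $k$ among $Q_2,\dots,Q_m$ is $o_B(k)-o_{1-q}(k)$. This is the sum over $c$ of the numbers \eqref{room}, which are non-negative integers by Corollary \ref{cor:integral}. We can therefore multiply each diagonal monomial by a group element in such a way that the class $c$ is used exactly $o_A(k,c)-o_{1-uq}(k,c)$ times in degree $k$. We leave the off-diagonal monomials as they are, and denote the resulting matrices by $\widehat Q_2,\dots,\widehat Q_m$. Put
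\[
U=M(I-\widehat Q_1)^{-1}\cdots(I-\widehat Q_m)^{-1}\in\mathcal S_n .
\]
By construction $\eps(U)=I-T_m$ and $o_U(k)=0$ for $k<N$. Hence $(1-p)(U-I)$ and $\gh(U)$ vanish modulo $t^N$.

\emph{The remainder.} The matrix $M$ is regular by the choice of $\rho$. So is each $I-\widehat Q_j$, because for non-trivial irreducible $\pi$ the zeros of $\det\pi(I-\widehat Q_j)$ lie on the unit circle. Thus $U$ is regular.

A diagonal monomial of degree $d<N$ contributes to $\gh(U)[k]$, for $k\geq N$, only if $d$ is a proper divisor of $k$. Since $|p|\leq2$, we find
\[
|p\gh(U)[k]|\leq|p\tr(A^k)|+2\sum_{d\leq k/2}d\,o_B(d)=O(\theta^k),
\]
with a constant independent of $N$. It follows that $\|p\gh(U)\|=O((\theta\rho)^N)$, which tends to zero. We now fix $N$ so large that \eqref{margin} holds, that Proposition \ref{prop:approx} applies with $\eta=1$, and that $\gamma\nu^k>|G|\rho^{-k}$ for all $k\geq N$. Let $E$ be the matrix provided by that proposition. Recall that $\eps(E)=I$.

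Let $\widehat T_0=I-EM$, and let $\widehat T_j$ be its quotients \eqref{quotients} by $\widehat Q_1,\dots,\widehat Q_m$. Then $\eps(\widehat T_0)=P$, and for $j\geq1$ we have
\[
\widehat T_j=uT_j+p\widehat T_j .
\]
Each $I-\widehat T_j$ is regular, so the coefficients of $p\widehat T_j$ are $O(\rho^{-k})$. By \eqref{margin} we get $\widehat T_j[k]\geq0$ for all large $k$. For the last quotient we have $I-\widehat T_m=EU$. Thus $\widehat T_m$ vanishes in degrees below $N$, and $|p\widehat T_m[k]|\leq\rho^{-k}$ for all $k$. By \eqref{margin} and the choice of $N$ this gives $\widehat T_m\geq0$.

\emph{The extension.} Form the matrix $D$ of \eqref{bigmatrix} from $\widehat T_0,\widehat Q_1,\dots,\widehat Q_m$, with $K$ large. By Lemma \ref{lem:division}(1) and (2) it is non-negative and $I-D\sim EM\sim I-tA$. Its augmentation is the matrix \eqref{bigmatrix} formed from $P,Q_1,\dots,Q_m$, which presents $X$ by Lemma \ref{lem:division}(3). Hence $D^\sharp$ presents an extension of $X$, and it is SSE over $\Z G$ to $A$ by Theorem \ref{thm:sse}.

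It remains to check mixing. Let $C$ be obtained from $D^\sharp$ by repeatedly deleting vertices with a zero row or column. This changes neither the extension nor the SSE class, and $\eps(C)$ is primitive. Its Perron eigenvectors lift to strictly positive left and right eigenvectors of $\widetilde C$. By \ref{cond2} the eigenvalue $\lambda$ of $\widetilde C$ is simple and strictly dominant. Therefore $\lambda^{-k}\widetilde C^k$ converges to a strictly positive matrix, and $C$ is $G$-primitive.
\end{proof}

\begin{example}\label{ex:base}
Let $G=\{1,g\}$, let $\pi$ be the sign character, and consider
\[
B=\begin{pmatrix}5&2\\2&5\end{pmatrix},\qquad C=\begin{pmatrix}5&1\\3+g&5\end{pmatrix}.
\]
The matrix $C$ is $G$-primitive, both $B$ and $\eps(C)$ have the eigenvalues $7$ and $3$, and $\det(I-\pi(C))=14$. If $A$ satisfies \ref{cond1}, then $I-\pi(A)\equiv I-\eps(A)$ has corank two modulo $2$, as does $I-B$. So $\det(I-\pi(A))$ is divisible by $4$. The periodic data of $C$ therefore do not occur for any extension of the edge shift of $B$, although the two bases have the same zeta function.
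\end{example}

\subsection{Varying the base}

To deduce Theorem B we need a base in the class of $\eps(A)$. We obtain it from Proposition \ref{prop:approx} for the trivial group and $p=1$.

\begin{prop}\label{prop:base}
Let $A_0$ and $B$ be square integer matrices with $\det(I-tA_0)=\det(I-tB)$. If $B$ is primitive, then $A_0$ is SSE over $\Z$ to a primitive matrix.
\end{prop}
\begin{proof}
Let $\lambda$ be the Perron eigenvalue of $B$. If $\lambda=1$, the determinant is $1-t$. Factoring $A_0$ repeatedly through its image then gives an SSE to a non-singular matrix, which must be $(1)$.

Otherwise choose $1<1/\rho<\nu_0<\lambda$ such that $t_0=1/\lambda$ is the only zero of the determinant in $|t|\leq\rho$. Let $P$ be a centred presentation of the edge shift of $B$, of size $n\geq2$ at least that of $A_0$. Put $M=(I-tA_0)\oplus I$ and $M'=I-P$, both of size $n$.

The zero $t_0$ is simple, so the kernels of $M(t_0)$ and $M'(t_0)$ are lines. Some product of real elementary matrices $I+a_\beta\e_{i_\beta j_\beta}$ carries the second line to the first. Expanding in base $\lambda$, we write $a_\beta=x_\beta(t_0)$ for a series $x_\beta\in t\Z\pow$ with bounded coefficients. Put
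\[
V=\prod(I+x_\beta\e_{i_\beta j_\beta}),\qquad U=MV(M')^{-1}.
\]
The residue of $(M')^{-1}$ at its simple pole $t_0$ has image in $\ker M'(t_0)$, and this line is annihilated by $M(t_0)V(t_0)$. So $U$ is holomorphic near $|t|\leq\rho$. Since $\det U=1$, it is regular and $\gh(U)=0$.

We apply Proposition \ref{prop:approx} to $U$, and then replace the $x_\beta$ by truncations of high degree. For any prescribed $N$ this gives a polynomial matrix
\[
I-P-\Delta\sim I-tA_0\qquad\text{with $\Delta\equiv0\bmod t^N$ and $\|\Delta\|$ as small as we like.}
\]
Let $Q$ be as in Lemma \ref{lem:margin}. Since $1/\nu<\rho$, the coefficients of $\Delta(I-Q)^{-1}$ are $O(\|\Delta\|\nu^k)$, with a constant depending only on $Q$, and they vanish for $k<N$. By that lemma we can arrange that $T=(P+\Delta-Q)(I-Q)^{-1}$ is non-negative, with strictly positive coefficients in all large degrees.

Lemma \ref{lem:division} with $m=1$ and $K$ large gives a non-negative matrix $D$ with $I-D\sim I-tA_0$. The blocks $t^{-1}X_1$ and $T^{<K}$ have no zero entries, and the diagonal of $T^{<K}$ has terms in consecutive degrees. Hence $D^\sharp$ is primitive, and we conclude by Theorem \ref{thm:sse}.
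\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions are necessary by Theorem A and the Perron--Frobenius theorem. For the converse we use the theorem of Kim, Ormes and Roush \cite{KOR}. It states that a polynomial $f=\prod_{i=1}^s(1-\lambda_it)\in\Z[t]$, with $\lambda_1>0$, with $\lambda_1>|\lambda_i|$ for $i>1$, and with $o_f(k)\geq0$ for all $k$, equals $\det(I-tB)$ for a primitive integer matrix $B$. By Lemma \ref{lem:ghost}(2) it applies to $f=\det(I-t\eps(A))$. Proposition \ref{prop:base} shows that $\eps(A)$ is SSE over $\Z$ to a primitive matrix, and Theorem A applies to the edge shift of that matrix.
\end{proof}

The following statements are numbered as in \cite[Realization Problems 6.1]{BS17}. The \emph{conjugate trace series} of $A$ is $\gh(I-tA)$.

\begin{cor}\label{cor:problems}\leavevmode
\begin{enumerate}
\item If $C$ is $G$-primitive and $N$ is a nilpotent matrix over $\Z G$, then $C\oplus N$ is SSE over $\Z G$ to a $G$-primitive matrix. It can be chosen to present an extension of the same base as $C$.
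\item Let $G$ be abelian, and write $f\in1+t\Z G[t]$ as $\prod_{k,g}(1-gt^k)^{o(k,g)}$. Then $f=\det(I-tC)$ for a $G$-primitive matrix $C$ if and only if two conditions hold. All exponents $o(k,g)$ are non-negative, and $\eps(f)$ has a simple positive zero smaller in modulus than its other zeros and than all zeros of $\pi(f)$, for all non-trivial characters $\pi$.
\item A series is the conjugate trace series of a $G$-primitive matrix if and only if it is that of some matrix over $\Z G$ and satisfies the conditions of Theorem B. These conditions depend only on the series.
\item Let $G$ be abelian. A matrix $A$ over $\Z G$ with $\det(I-tA)=\det(I-tC)$ for some $G$-primitive $C$ is SSE over $\Z G$, and in particular shift equivalent, to a $G$-primitive matrix.
\item The same conclusion holds for any finite $G$ if $A$ has the conjugate trace series of a $G$-primitive matrix.
\end{enumerate}
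\end{cor}
\begin{proof}
The series $\gh(I-tA)$ and the family of polynomials $\det\pi(I-tA)$ determine each other. So the conditions of Theorem B depend only on this series, which gives (3), (4) and (5). For (2) apply Theorem B to $A=(1-f)^\sharp$. For (1), note that $\det\pi(I-tN)=1$ for all $\pi$, and that the nilpotent integer matrix $\eps(N)$ is SSE over $\Z$ to $(0)$. Thus $C\oplus N$ satisfies the conditions of Theorem A with $B=\eps(C)$.
\end{proof}

\subsection{Inert extensions}

The dimension group of the extension presented by an $n\times n$ matrix $C$ is the colimit of $R^n$ under $C$. The group $G$ acts trivially on it precisely if $(g-1)C^k=0$ for all $g$ and all large $k$. Equivalently,
\begin{equation}\label{inert}
\det\pi(I-tC)=1\qquad\text{for all non-trivial irreducible $\pi$.}
\end{equation}

\begin{proof}[Proof of Theorem C]
Put $f=\det(I-tB)$. Let $C$ be any matrix over $\Z G$ satisfying \eqref{inert} and $\det(I-t\eps(C))=f$. Then $\gh(I-tC)=u\gh(f)$. For $g\in c$ the coefficient of $c$ in $\psi^d(u)$ is $|c|\,r_d(g)/|G|$, so that
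\begin{equation}\label{inertcount}
k\,o_C(k,c)=\frac{|c|}{|G|}\sum_{d\mid k}\mu(d)\,r_d(g)\Tr(B^{k/d}).
\end{equation}

Suppose that $C$ presents an inert extension. Then \eqref{inertineq} follows from \eqref{inertcount} and Lemma \ref{lem:ghost}(4). To prove the congruence, assume that $|G|$ divides $f[1],\dots,f[k-1]$ and put $h=(1-f)^{<k}$. Then $uh$ has coefficients in $\Z G$. The matrix $U=(I-tC)\oplus(1-uh)^{-1}$ has the ghost series
\[
u\gh\big(f/(1-h)\big)=-k\,f[k]\,u\,t^k+\cdots .
\]
Hence $o_U(k,\{1\})=-f[k]/|G|$, which is an integer by Corollary \ref{cor:integral}. By induction $f\equiv1\pmod{|G|}$.

Conversely, assume the two conditions. Modulo $|G|$, the matrix $I-tB$ lies in $\SL_n((\Z/|G|)[t])$. This group is generated by elementary matrices, because the quotient of $(\Z/|G|)[t]$ by its nilradical is a finite product of Euclidean rings. So there is an $E\in\El_n(\Z[t])$ with $E(I-tB)\equiv I\pmod{|G|}$. After replacing $E$ by $E(0)^{-1}E$ we have $E(I-tB)=I-H$, where $H$ is a matrix over $|G|\,t\Z[t]$.

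The matrix $uH$ has entries in $tR[t]$, and we put $A=(uH)^\sharp$. Then $I-t\eps(A)\sim I-H\sim I-tB$, which gives \ref{cond1} by Theorem \ref{thm:sse}. The matrix $A$ satisfies \eqref{inert}, which gives \ref{cond2}. Condition \ref{cond3} follows from \eqref{inertcount} and \eqref{inertineq}. Theorem A provides an extension in the SSE class of $A$, and it is inert because \eqref{inert} depends only on that class.
\end{proof}

\begin{rem}
For $G$ of prime order $\ell$, the inequalities \eqref{inertineq} with $g\neq1$ always hold. Those with $g=1$ read
\[
o_B(k)\geq\sum_{j\geq1,\ \ell^j\mid k}\frac{\ell-1}{\ell^{j}}\,o_B(k/\ell^j),
\]
which is the condition found in \cite{KR}.
\end{rem}

\end{document}
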